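\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\QK}{\mathrm{QK}}

\title[Genus zero Gopakumar--Vafa integrality]
{A short proof of the integrality of genus zero Gopakumar--Vafa type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

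\begin{document}

\begin{abstract}
We give a short proof that the genus zero Gopakumar--Vafa type invariants of a
semi-positive variety are integers. Kawasaki's index theorem produces integers
that are linear combinations of Gromov--Witten invariants. We show that the
coefficients do not depend on the variety. A single $(-1,-1)$-curve then gives
all the information we need about them.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective variety $X$ of dimension $m$ and an integer
$n\ge 0$. For $\beta\in H_2(X;\ZZ)$ of positive degree and $\gamma\in H^*(X^n;\QQ)$,
consider the genus zero Gromov--Witten invariant
\[
\GW_\beta(\gamma):=\int_{[\M_{0,n}(X,\beta)]^{\vir}}\ev^*\gamma\ \in\QQ .
\]
Here $\ev$ is evaluation at all the marked points, and the virtual class has
complex dimension
\[
k(\beta):=m-3+n-K_X\cdot\beta .
\]
The usual $\GW_\beta(\gamma_1,\dots,\gamma_n)$ is the case
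$\gamma=\gamma_1\times\dots\times\gamma_n$.

The denominators of these numbers come from multiple covers. The basic example is
the Aspinwall--Morrison formula \cite{AM}, proved by Voisin \cite{Voi} and Manin
\cite{Man}: for $n=0$, the degree $r$ covers of a smooth rational curve with normal
bundle $\OO(-1)^{\oplus 2}$ in a threefold contribute $r^{-3}$. Gopakumar and Vafa
\cite{GV} for Calabi--Yau threefolds, and Klemm and Pandharipande \cite{KP} in
higher dimensions, predicted that removing such contributions leaves integers.

We call $X$ \emph{semi-positive} if $-K_X$ is nef; only its degrees on rational
curves will matter. The Gopakumar--Vafa type invariants of such an $X$ are
determined as follows.
\begin{itemize}
\item When $K_X\cdot\beta=0$, by the equations
\begin{equation}\label{eq:GV}
\GW_\beta(\gamma)=\sum_{r\alpha=\beta}r^{\,n-3}\,\GV_\alpha(\gamma).
\end{equation}
Such sums run over the pairs $(r,\alpha)\in\ZZ_{>0}\times H_2(X;\ZZ)$ with
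$r\alpha=\beta$.
\item When $-K_X\cdot\beta>0$, by $\GV_\beta(\gamma)=\GW_\beta(\gamma)$.
\end{itemize}

\begin{theorem}[{cf.\ \cite[Theorem 9.2]{IP}, \cite[Theorem 1.1]{Chou}}]\label{thm}
If $X$ is semi-positive, then $\GV_\beta(\gamma)\in\ZZ$ for all $n\ge0$, all
$\beta$ and all $\gamma\in H^*(X^n;\ZZ)$.
\end{theorem}

The first proof is due to Ionel and Parker \cite{IP}. They work in the wider
setting of semi-positive symplectic manifolds, which we do not consider, and use
clusters of pseudo-holomorphic curves and a wall-crossing analysis. For
Calabi--Yau fourfolds, Karpov and Thimm \cite{KT} recently deduced integrality from
a correspondence with stable pairs, building on Pardon \cite{Par}.

The closest work is Chou's proof \cite{Chou}, which extends Chou--Lee
\cite{CL1,CL2}. From it we take the plan of extracting integers from Kawasaki's
formula and bounding the twisted sectors by semi-positivity. Chou evaluates the
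twisted sectors, separately for $n=1$, $n=2$ and $n\ge3$. This uses the virtual
Kawasaki formula \cite{Ton}, the fake and stem theories of Givental--Tonita
\cite{GT}, and a long recursive computation of the ``leg'' terms from
\cite{CL1,CL2}.

Our proof uses none of these tools and evaluates no twisted sector. Dividing a
stable map by an automorphism gives another stable map, as in the stem construction
of \cite{GT}. We do this in an ambient projective space, where the moduli spaces
are smooth. There the virtual class of the quotient, once cut down by $\gamma$, is a
sum of points, and each point can be moved to an embedded $\PP^1$. Hence Kawasaki's
integer is a combination of Gromov--Witten invariants with coefficients independent
of $X$. Applying this same fact to a $(-1,-1)$-curve shows that the coefficients
become integers when $\GW$ is rewritten in terms of $\GV$. The reduction to a
$(-1,-1)$-curve appears in \cite{CL2} as a heuristic, conditional on a ``virtual
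Clemens conjecture''. Testing a universal formula on local curves is also the
pattern of \cite{IP,Par}.

Section~\ref{sec:2} sets up Euler classes and Kawasaki's theorem.
Section~\ref{sec:3} contains the proof, whose main step is
Proposition~\ref{prop:univ}.

\section{Euler classes and Kawasaki's formula}\label{sec:2}

The material in this section is standard. Cohomology has complex coefficients
unless others are shown.

\subsection{The virtual class as an Euler class}
Choose an embedding $X\subsetneq P=\PP^N$ with $N\ge3$, and put
\[
V_d:=\M_{0,n}(P,d),\quad V:=\bigsqcup_{d\ge1}V_d,\quad
M_\beta:=\M_{0,n}(X,\beta),\quad M:=\bigsqcup_\beta M_\beta\subset V .
\]
Each $V_d$ is a smooth, proper, connected Deligne--Mumford stack whose general
point is an embedded $\PP^1$; see \cite{FP}. We write $\pi$ and $f$ for the
universal curve and the universal map. In $K$-theory,
\begin{equation}\label{eq:TV}
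TV=\Theta+\pi_*f^*TP ,
\end{equation}
where $\Theta$ is the class of deformations minus infinitesimal automorphisms of
the pointed domain curve. It depends only on the family of pointed curves.

Fix a tubular neighbourhood $X^+\subset P$ of $X$. Let $U_\beta\subset V$ be the
open set of maps with image in $X^+$ and class $\beta\in H_2(X^+;\ZZ)=H_2(X;\ZZ)$.
The sets $U_\beta$ are disjoint, and the retraction $X^+\to X$ extends $\ev$ from
$M_\beta$ to $U_\beta$.

Equations of $X$ of a large degree $l$ form a section of $\OO_P(l)^{\oplus a}$.
They induce a section $\sigma$ of the vector bundle
$W:=\pi_*f^*\OO_P(l)^{\oplus a}$ on $V$, with zero scheme $M$. The normal bundle
$N_{X/P}$ is a globally generated subbundle of $\OO_X(l)^{\oplus a}$. So
$E:=\pi_*f^*N_{X/P}$ is a subbundle of $W|_M$, and on $M$ we have
\begin{equation}\label{eq:TX}
R\pi_*f^*TX=[\,\pi_*f^*TP\to E\,].
\end{equation}
The stack $V$ is smooth over the stack of prestable curves, with relative tangent
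bundle $\pi_*f^*TP$. The construction of the virtual class \cite{Beh,BF} therefore
takes the following form (see also \cite{Mano}): the normal cone
$C_{M/V}\subset W|_M$ lies in $E$, and $[M]^{\vir}=0_E^![C_{M/V}]$.

Extend $E$ to a $C^\infty$ complex subbundle of $W$ near $M$. Choose a Hermitian
metric on $W$, and let $s$ be the orthogonal projection of $\sigma$ to $E$. The next
lemma is a finite-dimensional form of the comparison in \cite{Sie}.

\begin{lemma}\label{lem:euler}
We have $|s-\sigma|=o(|\sigma|)$ on approaching $M$. In particular, on a small
neighbourhood of $M$ the zero set of $s$ is $M$. The localized Euler class
$e(E,s)\in H^*(V,V\setminus M)$ is Poincar\'e dual to $[M]^{\vir}$.
\end{lemma}

\begin{proof}
Let $D\subset W\times\CC$ be the closure of $\{(\sigma(x)/t,\,t):t\ne0\}$. Its fibre
at $t=0$ is $C_{M/V}$ \cite[Remark 5.1.1]{Ful}. Taking $t=|\sigma(x)|$, we see that
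all limits of $\sigma(x)/|\sigma(x)|$ as $x\to M$ lie in $E$. This is the estimate.

Over a small neighbourhood of $M$, the projection $W\to E$ defines a section of $E$
on $D$ with zero set $M\times\CC$. Capping its Euler class with the fibres at $t=1$
and $t=0$ gives $e(E,s)\cap[V]=0_E^![C_{M/V}]$.
\end{proof}

\subsection{Kawasaki's formula}
The inertia stack $IV$ parametrizes triples $(C,f,g)$, where $g$ is an automorphism
of the pointed stable map $(C,f)$. It is smooth. On $IV$, a bundle $A$ from $V$
splits into eigenbundles $A_\zeta$ of $g$, and we write $A^g=A_1$. With $x$ running
over the Chern roots of the indicated eigenbundle, set
\[
\ch_g A:=\sum_\zeta\zeta\,\ch A_\zeta,\qquad
\td_g A:=\prod_{A_1}\frac{x}{1-e^{-x}}\ \prod_{\zeta\neq1}\prod_{A_\zeta}
\frac1{1-\zeta^{-1}e^{-x}} .
\]
The class $\td_g$ is multiplicative and invertible, so it is defined for virtual
bundles. Kawasaki's index theorem \cite{Kaw} says that, for every class $\xi$ in
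the topological $K$-theory of orbibundles on $V_d$,
\begin{equation}\label{eq:kaw}
\int_{IV_d}\ch_g(\xi)\,\td_g(TV)\ \in\ZZ ,
\end{equation}
this number being the index of the Dolbeault operator coupled to $\xi$. The orbifold
$V_d$ is effective, so its $K$-theory is the equivariant $K$-theory of its unitary
frame bundle. In particular, compactly supported classes on open subsets extend by
zero.

\begin{definition}
For $\gamma\in H^*(X^n)$, put
\[
\QK_\beta(\gamma):=\int_{IU_\beta}e(E^g,s)\;\ev^*\gamma\;\td_g(TV-E).
\]
On $IV$ the section $s$ takes values in $E^g$, and the integrand is supported on
the compact set $IM_\beta$.
\end{definition}

The Koszul complex of $s$ defines a $K$-class $\lambda(E,s)$ supported on
$M_\beta$, with
\[
\ch_g\lambda(E,s)=e(E^g,s)\,\td_g(E)^{-1}.
\]
Applying \eqref{eq:kaw} to $\lambda(E,s)\cdot\ev^*\Gamma$ gives
\begin{equation}\label{eq:int}
\QK_\beta(\ch\Gamma)\in\ZZ\qquad\text{for all }\Gamma\in K^0_{\rm top}(X^n).
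\end{equation}
These integers play the role of the quantum $K$-invariants in \cite{Chou}, which
explains the notation.

\section{Proof of Theorem \ref{thm}}\label{sec:3}

From now on $X$ is semi-positive. Section~\ref{sec:quot} introduces the quotient
map, and Section~\ref{sec:rel} uses it to express $\QK$ in terms of $\GW$.
Section~\ref{sec:tors} passes from $K$-classes to integral cohomology classes, a
step that is immediate when $H^*(X;\ZZ)$ has no torsion. The theorem is deduced in
Section~\ref{sec:end}.

\subsection{The quotient map}\label{sec:quot}
Let $(C,f,g)\in IV$. The quotient $C/\langle g\rangle$ is a nodal curve of genus
zero, and $f$ descends to it. The marked points are fixed by $g$, so their images
are distinct smooth points. Let $(C',f')$ be the stabilization of the descended
map. Then $f=f'\circ h$ for a $g$-invariant surjection $h\colon C\to C'$. In
characteristic zero, finite quotients preserve flatness over the base and commute
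with base change. So we obtain a morphism
\[
q\colon IV\to V,\qquad (C,f,g)\mapsto(C',f').
\]
It is proper on each $IV_d$. It preserves the image curve in $P$ and commutes with
$\ev$. In particular $q^{-1}(M)=IM$.

\begin{lemma}\label{lem:pull}
We have $e(E^g,s)=q^*e(E,s)$ in $H^*(IV,IV\setminus IM)$.
\end{lemma}

\begin{proof}
For any vector bundle $A$ on $P$ or on $X$ we have
$H^0(C,f^*A)^g=H^0(C',f'^*A)$. This identifies $(W^g,\sigma)$ with
$q^*(W,\sigma)$, and it identifies the subbundles $E^g$ and $q^*E$ along $IM$. Near
$IM$, the orthogonal projection $p\colon W^g\to E^g$ therefore restricts to an
isomorphism $q^*E\to E^g$. Any two metrics on $W^g$ are comparable over the compact
$IV_d$, so Lemma~\ref{lem:euler} gives
\[
|p(q^*s)-s|=|p(q^*s-\sigma)|=o(|\sigma|)=o(|s|).
\]
Hence, near $IM$, the linear homotopy from $s$ to $p(q^*s)$ vanishes only on $IM$.
\end{proof}

\subsection{A universal relation between QK and GW}\label{sec:rel}
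The quotient map is also defined for the target $\PP^1$. Let
$F_r\subset I\M_{0,n}(\PP^1,r)$ be its fibre over a general point of
$\M_{0,n}(\PP^1,1)$. This is a smooth proper stack, possibly empty. Define
\[
a_r:=\int_{F_r}\td_g(\Theta).
\]
Since $\M_{0,n}(\PP^1,1)$ is irreducible, $a_r$ depends only on $n$ and $r$. The
fibre $F_1$ is one point with no automorphisms, so $a_1=1$.

\begin{proposition}\label{prop:univ}
For every $\gamma\in H^{\ge 2k(\beta)}(X^n)$,
\[
\QK_\beta(\gamma)=\sum_{r\alpha=\beta}a_r\,\GW_\alpha(\gamma).
\]
Both sides vanish on $H^{>2k(\beta)}(X^n)$.
\end{proposition}

\begin{proof}
Put $\tau=\td_g(TV-E)$, and restrict $q$ to $IU_\beta$ throughout the proof. It
remains proper over each $U_\alpha$, because the class of a map to $X^+$ is locally
constant. Let $u_\alpha\in H^*(V,V\setminus M_\alpha)$ be dual to
$\ev^*\gamma\cap[M_\alpha]^{\vir}$. By Lemmas~\ref{lem:euler} and~\ref{lem:pull},
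\[
\QK_\beta(\gamma)=\sum_\alpha\int q^*u_\alpha\cdot\tau .
\]

\emph{Step 1: reduction to points.}
Suppose that $q$ takes $(C,f,g)\in IM_\beta$ to $(C',f')\in M_\alpha$. Every
component of $C'$ is covered at least once by $C$, so semi-positivity gives
$k(\alpha)\le k(\beta)$. The same inequality holds if $r\alpha=\beta$ and
$M_\alpha\ne\emptyset$. So on both sides of the formula the terms indexed by
$\alpha$ vanish unless $\deg\gamma=2k(\alpha)=2k(\beta)$, which we now assume.

Then $\ev^*\gamma\cap[M_\alpha]^{\vir}$ lies in $H_0(M_\alpha)$. Thus $u_\alpha$ is
a linear combination of classes $\delta_y$ with $y\in M_\alpha$, and the
coefficients add up to $\GW_\alpha(\gamma)$. Here $\delta_y$ is the top degree class
supported at $y$ with integral one. It suffices to prove that
\begin{equation}\label{eq:point}
\int q^*\delta_y\cdot\tau=
\begin{cases}a_r&\text{if }\beta=r\alpha\text{ for some }r,\\
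0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 2: moving the point.}
Let $B\subset U_\alpha$ be a connected open neighbourhood of $y$, so small that
$\tau$ is defined on $q^{-1}(B)$. Let $z\in B$ be a general point. It is a regular
value of $q$, and it is an embedded curve $R\cong\PP^1$ in $X^+$ with general marked
points. We have $\delta_y=\delta_z$ in $H^*_c(B)$, and $q$ is proper over $B$. Hence
\[
\int q^*\delta_y\cdot\tau=\int_{q^{-1}(z)}\tau .
\]
A stable map with quotient $z$ is a cover of $R$ of some degree $r$, and so has
class $r\alpha$. Therefore $q^{-1}(z)$ is empty unless $\beta=r\alpha$. If
$\beta=r\alpha$, then $q^{-1}(z)$ and $F_r\subset I\M_{0,n}(R,r)$ are smooth closed
substacks of $IV$ with the same points, so they are equal. This proves
\eqref{eq:point}, except when $\beta=r\alpha$ with $r\ge2$.

\emph{Step 3: the integrand.}
In that case $k(\alpha)=k(\beta)$ forces $K_X\cdot\alpha=0$. Write $y=(C',f')$. By
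semi-positivity, $f'^*TX$ has degree zero on every component of $C'$. On a nodal
curve of genus zero, the algebraic $K$-class of a vector bundle is determined by its
rank and multidegree. So $[f'^*TX]=m[\OO_{C'}]$.

On the fibre product $\{y\}\times_V IU_\beta$, the universal map factors as
$f'\circ h$, where $h$ is a $g$-invariant map to the fixed curve $C'$. By
\eqref{eq:TV} and \eqref{eq:TX}, the following $g$-equivariant $K$-classes agree
there:
\[
TV-E-\Theta=R\pi_*h^*(f'^*TX)=m\,R\pi_*\OO=m\,\OO .
\]
The action on the last term is trivial, so $\tau=\td_g(\Theta)$ on the fibre
product. The same equality of cohomology classes then holds on its finite quotient
$q^{-1}(y)$, hence on a neighbourhood of this compact set, hence on $q^{-1}(B)$ if
$B$ was chosen small enough. Thus
$\int_{q^{-1}(z)}\tau=\int_{F_r}\td_g(\Theta)=a_r$.
\end{proof}

\subsection{Integrality of QK}\label{sec:tors}

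\begin{proposition}\label{prop:int}
If $\gamma\in H^{2k(\beta)}(X^n;\ZZ)$, then $\QK_\beta(\gamma)\in\ZZ$.
\end{proposition}

Say that $\gamma$ \emph{lifts} if $\ch\Gamma=\gamma+(\text{terms of higher degree})$
for some $\Gamma\in K^0_{\rm top}(X^n)$. In that case
$\QK_\beta(\gamma)=\QK_\beta(\ch\Gamma)$ by Proposition~\ref{prop:univ}, and this is
an integer by \eqref{eq:int}. If $H^*(X;\ZZ)$ is torsion free, every integral class
of even degree lifts \cite[\S2]{AH}, and the reader may go on to
Section~\ref{sec:end}.

The argument in \cite[\S3.3]{Chou} uses a lift for every $X$. In the presence of
torsion, however, the differentials of the Atiyah--Hirzebruch spectral sequence are
obstructions to lifting. We avoid them by lifting $\gamma$ only near the zero set of
a generic section. Such single-valued perturbations of orbifold sections go back to
Fukaya--Ono \cite{FO}. We need one dimension count.

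\begin{lemma}\label{lem:dim}
Assume that $n\ge2$, or that $n=1$ and $-K_X\cdot\beta>0$. For every
$x=(C,f)\in M_\beta$ and every subgroup $H\subset\operatorname{Aut}(x)$,
\[
\dim (T_xV)^H-\dim E_x^H\le k(\beta).
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the class of the map $C/H\to X$. By \eqref{eq:TV}, \eqref{eq:TX} and
Riemann--Roch on $C/H$, the left side is $\dim\Theta^H+m-K_X\cdot\alpha$. As before,
$-K_X\cdot\alpha\le-K_X\cdot\beta$. It is therefore enough to show that
$\dim\Theta^H\le n-2$, and that equality forces $-K_X\cdot\alpha<-K_X\cdot\beta$.

The virtual dimension $\dim\Theta^H$ is constant in $H$-equivariant families of
pointed curves. Smooth, equivariantly, every node whose smoothing parameter is
invariant under its stabilizer, and call the resulting curve $C_0$. The smoothing
parameters of the remaining nodes contribute nothing to $\Theta^H$. Hence
\[
\dim\Theta^H=\sum_w(\nu_w-3),
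\]
where $w$ runs over the components of $C_0/H$, and $\nu_w$ counts the points of $w$
that are special (marked or nodal) or are branch points.

The group $H$ fixes the first marked point $p_1$, so it never exchanges the two
branches at a node. Let $C_0/H$ have $j$ nodes. Then it has $j+1$ components, which
carry $n+2j$ special points in all. The stabilizer of a component of $C_0$ fixes the
special point leading to $p_1$. So it acts by rotations, and creates at most one
branch point that is not special. Thus
\[
\dim\Theta^H\le(n+2j)+(j+1)-3(j+1)=n-2 .
\]
Equality requires that every component be rotated nontrivially, with a fixed point
that is not special. This is impossible for $n\ge2$, because on the component
containing $p_1$ the special point leading to $p_2$ is also fixed. For $n=1$,
equality implies that $H$ fixes no component of $C$ pointwise, since such a
component would persist under the deformation. Then $C\to C/H$ has degree at least
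two over every component, and
$-K_X\cdot\alpha\le-\frac12K_X\cdot\beta<-K_X\cdot\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
Put $k=k(\beta)$. If $n=0$ or $k\le 0$, then $\gamma$ clearly lifts. If $n=1$ and
$K_X\cdot\beta=0$, then $\gamma\in H^{2m-4}(X;\ZZ)$ is dual to $\varphi_*[A]$ for
some map $\varphi\colon A\to X$ from a closed oriented $4$-manifold \cite{Thom}.
Every such manifold is $\mathrm{Spin}^c$ \cite[\S5.7]{GS}, and the Gysin image
$\varphi_!(1)\in K^0_{\rm top}(X)$ is a lift of $\gamma$ \cite[\S3]{AH}.

In the remaining cases Lemma~\ref{lem:dim} applies. Cover $M_\beta$ by finitely many
linear orbifold charts for $(V,E)$, centred at points $x\in M_\beta$. Let $U$ be a
small relatively compact neighbourhood of $M_\beta$ in their union. In the chart at
$x$, the points with stabilizer exactly $H$ form an open subset of $(T_xV)^H$. At
such a point, sections of $E$ take values in $E_x^H$, and by averaging every such
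value occurs. By Sard's theorem, a generic small perturbation $s'$ of $s$ is
transverse to zero on each of these strata, as a map to $E_x^H$. The linear homotopy
from $s$ to $s'$ has no zeros on $\partial U$. So we may use $s'$ in place of $s$ in
the definition of $\QK_\beta$.

Let $S$ be the zero set of $s'$ in the coarse space of $U$. It is compact. By
Lemma~\ref{lem:dim} it is a countable union of compact subsets of manifolds of real
dimension at most $2k$. So its covering dimension is at most $2k$
\cite[Chapter III]{HW}. Hopf's theorem \cite[Chapter VIII]{HW} says that on such a
compact metric space every class in $\check H^{2k}(S;\ZZ)$ is the pullback of the
generator under a map $\varphi$ to the $2k$-sphere. Apply this to $\ev^*\gamma$.
Both $\varphi$ and the equality of classes extend to a neighbourhood of $S$. There
the pullback $\Gamma$ of the Bott class satisfies $\ch_g\Gamma=\ev^*\gamma$. Now
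\eqref{eq:kaw} for $\xi=\lambda(E,s')\cdot\Gamma$ says that
$\QK_\beta(\gamma)\in\ZZ$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}
We may assume that $\gamma\in H^{2k(\beta)}(X^n;\ZZ)$, since $\GV_\beta$ vanishes in
other degrees. If $-K_X\cdot\beta>0$, the terms with $r\ge2$ in
Proposition~\ref{prop:univ} have $k(\alpha)<k(\beta)$ and vanish. So
$\GV_\beta(\gamma)=\GW_\beta(\gamma)=\QK_\beta(\gamma)$ is an integer.

Suppose that $K_X\cdot\beta=0$. Substituting \eqref{eq:GV} into
Proposition~\ref{prop:univ} gives
\begin{equation}\label{eq:tri}
\QK_\beta(\gamma)=\sum_{j\alpha=\beta}b_j\,\GV_\alpha(\gamma),
\qquad b_j:=\sum_{r\mid j}a_r\,(j/r)^{n-3}.
\end{equation}
The numbers $b_j$ do not depend on $X$, and $b_1=1$.

To see that they are integers, apply \eqref{eq:tri} to a small resolution $Y$ of the
quadric cone $\{x_0x_1=x_2x_3\}\subset\PP^4$. This is a smooth projective threefold.
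It is semi-positive, because $-K_Y$ is the pullback of $\OO(3)$. The exceptional
curve $L\cong\PP^1$ has normal bundle $\OO(-1)^{\oplus2}$, and it is the only
irreducible curve on which $K_Y$ has degree zero. The group $H_2(Y;\ZZ)$ is free, and
there is a divisor class $\eta$ with $\eta\cdot L=1$. The Aspinwall--Morrison formula
and the divisor equation give
\[
\GW_{j[L]}(\eta^{\times n})=j^{\,n-3}.
\]
In other words, $\GV_{j[L]}(\eta^{\times n})$ is $1$ for $j=1$ and $0$ for $j>1$. By
\eqref{eq:tri} and Proposition~\ref{prop:int} for $Y$,
\[
b_j=\QK_{j[L]}(\eta^{\times n})\in\ZZ .
\]

Returning to $X$, we have
\[
\GV_\beta(\gamma)=\QK_\beta(\gamma)-\sum_{j\alpha=\beta,\ j\ge2}b_j\,\GV_\alpha(\gamma).
\]
The right side is an integer by Proposition~\ref{prop:int} and induction on the
degree of $\beta$. This proves Theorem~\ref{thm}. \qed

\begin{remark}
As a check, take $n=2$. Then $F_r$ consists of the cover $z\mapsto z^r$, marked at
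$0$ and $\infty$, together with a generator of its automorphism group. So
$a_r=\phi(r)/r$, where $\phi$ is Euler's function, and $b_j=1$ for all $j$. This
agrees with the two-point formula of \cite{Chou}.
\end{remark}

\begin{thebibliography}{Mano12}

\bibitem[AH61]{AH} M.~F. Atiyah and F.~Hirzebruch.
Vector bundles and homogeneous spaces.
\emph{Proc. Sympos. Pure Math.} 3, 7--38, 1961.

\bibitem[AM93]{AM} P.~S. Aspinwall and D.~R. Morrison.
Topological field theory and rational curves.
\emph{Comm. Math. Phys.} 151, 245--262, 1993.

\bibitem[Beh97]{Beh} K.~Behrend.
Gromov--Witten invariants in algebraic geometry.
\emph{Invent. Math.} 127, 601--617, 1997.

\bibitem[BF97]{BF} K.~Behrend and B.~Fantechi.
The intrinsic normal cone.
\emph{Invent. Math.} 128, 45--88, 1997.

\bibitem[Cho23]{Chou} Y.-C. Chou.
Integrality of genus zero Gopakumar--Vafa type invariants of semi-positive varieties.
arXiv:2312.01413.

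\bibitem[CL22]{CL1} Y.-C. Chou and Y.-P. Lee.
Quantum $K$-invariants and Gopakumar--Vafa invariants I. The quintic threefold.
arXiv:2211.00788.

\bibitem[CL23]{CL2} Y.-C. Chou and Y.-P. Lee.
Quantum $K$-invariants and Gopakumar--Vafa invariants II. Calabi--Yau threefolds at
genus zero. arXiv:2305.08480.

\bibitem[FO01]{FO} K.~Fukaya and K.~Ono.
Floer homology and Gromov--Witten invariant over integer of general symplectic
manifolds: summary. \emph{Adv. Stud. Pure Math.} 31, 75--91, 2001.

\bibitem[FP97]{FP} W.~Fulton and R.~Pandharipande.
Notes on stable maps and quantum cohomology.
\emph{Proc. Sympos. Pure Math.} 62, Part 2, 45--96, 1997.

\bibitem[Ful98]{Ful} W.~Fulton.
\emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[GS99]{GS} R.~Gompf and A.~Stipsicz.
\emph{$4$-manifolds and Kirby calculus}. Amer. Math. Soc., 1999.

\bibitem[GT14]{GT} A.~Givental and V.~Tonita.
The Hirzebruch--Riemann--Roch theorem in true genus-0 quantum K-theory.
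\emph{Math. Sci. Res. Inst. Publ.} 62, 43--91, 2014.

\bibitem[GV98]{GV} R.~Gopakumar and C.~Vafa.
M-theory and topological strings II. arXiv:hep-th/9812127.

\bibitem[HW41]{HW} W.~Hurewicz and H.~Wallman.
\emph{Dimension theory}. Princeton Univ. Press, 1941.

\bibitem[IP18]{IP} E.-N. Ionel and T.~H. Parker.
The Gopakumar--Vafa formula for symplectic manifolds.
\emph{Ann. of Math.} 187, 1--64, 2018.

\bibitem[Kaw81]{Kaw} T.~Kawasaki.
The index of elliptic operators over $V$-manifolds.
\emph{Nagoya Math. J.} 84, 135--157, 1981.

\bibitem[KP08]{KP} A.~Klemm and R.~Pandharipande.
Enumerative geometry of Calabi--Yau 4-folds.
\emph{Comm. Math. Phys.} 281, 621--653, 2008.

\bibitem[KT26]{KT} I.~Karpov and F.~Thimm.
Universal curve counting in Calabi--Yau 4-folds. arXiv:2611.02717.

\bibitem[Man95]{Man} Yu.~I. Manin.
Generating functions in algebraic geometry and sums over trees.
In \emph{The moduli space of curves}, Progr. Math. 129, 401--417, 1995.

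\bibitem[Mano12]{Mano} C.~Manolache.
Virtual pull-backs. \emph{J. Algebraic Geom.} 21, 201--245, 2012.

\bibitem[Par23]{Par} J.~Pardon.
Universally counting curves in Calabi--Yau threefolds. arXiv:2308.02948.

\bibitem[Sie99]{Sie} B.~Siebert.
Algebraic and symplectic Gromov--Witten invariants coincide.
\emph{Ann. Inst. Fourier} 49, 1743--1795, 1999.

\bibitem[Tho54]{Thom} R.~Thom.
Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables.
\emph{Comment. Math. Helv.} 28, 17--86, 1954.

\bibitem[Ton14]{Ton} V.~Tonita.
A virtual Kawasaki--Riemann--Roch formula.
\emph{Pacific J. Math.} 268, 249--255, 2014.

\bibitem[Voi96]{Voi} C.~Voisin.
A mathematical proof of a formula of Aspinwall and Morrison.
\emph{Compositio Math.} 104, 135--151, 1996.

\end{thebibliography}

\end{document}
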